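\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Cc}{\mathscr C}
\newcommand{\Dd}{\mathscr D}
\newcommand{\Ff}{\mathscr F}
\newcommand{\Gg}{\mathscr G}
\newcommand{\Kk}{\mathscr K}
\newcommand{\Nn}{\mathscr N}
\newcommand{\Oo}{\mathscr O}
\newcommand{\Rr}{\mathscr R}
\newcommand{\Mm}{\mathcal M}
\newcommand{\PW}{\mathscr{P\!W}}
\newcommand{\TW}{\mathscr{T\!W}}
\newcommand{\sm}{\mathbin{\nabla}}
\DeclareMathOperator{\val}{val}

\title{On first-order transductions of minor-closed classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
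We determine which sparse classes lie above the standard minor-closed classes in the first-order transduction quasi-order. A weakly sparse class transduces the graphs of pathwidth at most $k$, the graphs of treewidth at most $k$, or the outerplanar graphs if and only if it contains a corresponding explicit family of graphs as minors of bounded depth. A minor-closed class transduces the graphs embeddable in a surface if and only if it contains them. Hence neither the toroidal graphs nor the graphs of treewidth $3$ are transductions of the planar graphs, and the genus and Hadwiger number hierarchies are strict. This strengthens separation theorems of Braunfeld et al.\ and of Gajarsk\'y et al., and proves two conjectures of Pilipczuk.
\end{abstract}

\maketitle

\part*{Introduction}

A class of graphs can be present in another without being included in it: its members may be encoded there, and be recoverable by a formula. First-order transductions make this precise. We write $\Dd\sqsubseteq\Cc$ if $\Dd$ is a transduction of $\Cc$. To prove such a relation one exhibits an encoding. To refute it one has to account for all encodings at once, and the best outcome is a theorem showing that any encoding of $\Dd$ leaves a concrete combinatorial trace in $\Cc$.

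The prototype of such a theorem concerns the top of the quasi-order. A weakly sparse class transduces all graphs exactly when it contains all graphs as minors of bounded depth \cite{PZ,AA,Dv}. Below the top, mainly individual separations are known. Braunfeld, Ne\v set\v ril, Ossona de Mendez and Siebertz \cite{BNOS} proved that the pathwidth hierarchy is strict, although each of its levels is a transduction of the planar graphs. The three-dimensional grids were separated from the planar graphs in \cite{GPP,HJ1}. Gajarsk\'y, G{\l}adkowski, Jedelsk\'y, Pilipczuk and Toru\'nczyk \cite{GGJPT} described the weakly sparse transductions of bounded expansion classes by congested shallow minors. Comparing weak coloring numbers, they deduced that the treewidth hierarchy is strict, that Hadwiger number $t$ does not transduce Hadwiger number $t+2$, and that planar graphs do not transduce treewidth $4$. The cases of Hadwiger number $t+1$ and of treewidth $3$ remained open.

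A second line of questions concerns topology. Pilipczuk conjectured that transductions respect the natural order on surfaces, and singled out the conjecture that toroidal graphs are not congested shallow minors of planar graphs \cite[Conjectures 6 and 7]{Pil}. Hlin\v en\'y and Jedelsk\'y \cite{HJ2} translated the problem into graph drawing and asked whether the genus hierarchy collapses at some step.

In this paper we replace these separations by characterizations. Let $\PW_k$, $\TW_k$ and $\Oo$ be the classes of graphs of pathwidth at most $k$, of graphs of treewidth at most $k$, and of outerplanar graphs. Let $\Cc\sm r$ be the class of depth-$r$ minors of graphs in $\Cc$. We define explicit classes $\Nn_k$ and $\Nn_\omega$ of \emph{nested fans} and $\Ff_k$ of \emph{frames}, and prove that for every weakly sparse class $\Cc$ and every $k\ge1$,
\begin{align*}
\PW_k\sqsubseteq\Cc&\iff\Nn_k\subseteq\Cc\sm r\text{ for some }r&&\text{(Theorem \ref{thm:pw})},\\
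\Oo\sqsubseteq\Cc&\iff\Nn_\omega\subseteq\Cc\sm r\text{ for some }r&&\text{(Theorem \ref{thm:pw})},\\
\TW_k\sqsubseteq\Cc&\iff\Ff_k\subseteq\Cc\sm r\text{ for some }r&&\text{(Theorem \ref{thm:tw})}.
\end{align*}
The implications from left to right hold for all classes. For the converses weak sparsity cannot be dropped, as the class of complete graphs shows. For the class $\Gg_\Sigma$ of graphs embeddable in a surface $\Sigma$, and every minor-closed class $\Cc$, we prove
\[
\Gg_\Sigma\sqsubseteq\Cc\iff\Gg_\Sigma\subseteq\Cc\qquad\text{(Theorem \ref{thm:surf})}.
\]
This settles all the questions above. It also decides every comparison in Table \ref{tab}, where $\Kk_t$ denotes the class of $K_t$-minor-free graphs.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccc}
$\Dd\ \backslash\ \Cc$&$\PW_\ell$&$\TW_\ell$&$\Gg_\Gamma$&$\Kk_t$\\\hline
$\PW_k$&$k\le\ell$ \cite{BNOS}&$k=1$ or $\ell\ge2$&always \cite{BNOS}&always \cite{BNOS}\\
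$\TW_k$&never&$k\le\ell$ \cite{GGJPT}&$k\le2$&$k\le t-2$\\
$\Gg_\Sigma$&never&never&$\Gg_\Sigma\subseteq\Gg_\Gamma$&$K_t\notin\Gg_\Sigma$\\
$\Kk_s$&never&never&never&$s\le t$
\end{tabular}
\medskip
\caption{The exact condition for $\Dd\sqsubseteq\Cc$, where $k,\ell\ge1$ and $s,t\ge5$. The entries ``never'' in the first two columns are classical.}
\label{tab}
\end{table}

The paper has four parts. Part \ref{part:prelim} fixes the terminology. Part \ref{part:tools} turns a transduction into a model of an infinite graph, and explains how to extract minors from such a model. Part \ref{part:enc} gives the encodings behind the implications from right to left. Part \ref{part:app} proves the characterizations. Its section on surfaces uses only Part \ref{part:prelim}.

\part{Preliminaries}\label{part:prelim}

\section{Graph theory}

\subsection{Models}
Graphs are simple. Members of classes are finite, but we also use countable graphs. A set $W$ of vertices of $G$ has \emph{radius at most $d$ around} $w\in W$ if each of its vertices is at distance at most $d$ from $w$ in $G[W]$. We write $G+K_1$ for $G$ with a universal vertex added.

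A \emph{model} $\eta$ of $H$ in $G$ assigns to each $v\in V(H)$ a nonempty connected set $\eta(v)\subseteq V(G)$, its \emph{branch set}, so that the branch sets of adjacent vertices intersect or are joined by an edge. For a set or a subgraph $X$ of $H$ we put $\eta(X)=\bigcup_{v\in X}\eta(v)$. The model has \emph{depth} $d$ if each branch set has radius at most $d$ around one of its vertices, its \emph{center}. It has \emph{congestion} $c$ if each vertex of $G$ lies in at most $c$ branch sets, and it is \emph{point-finite} if each vertex lies in finitely many. A \emph{minor model} is a model with congestion $1$. A \emph{depth-$r$ minor} of $G$ is a graph with a minor model of depth $r$ in $G$.

A class is \emph{weakly sparse} if it excludes some $K_{t,t}$ as a subgraph. A class, or a countable graph, is \emph{nowhere dense} if for each $r$ some finite graph is not among its depth-$r$ minors. Classes excluding a minor have bounded expansion. See \cite{NO} for this notion and for star colorings.

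\subsection{Nested fans and frames}
Let $N_{0,m}$ be the edgeless graph on $m$ vertices, all of which form its \emph{spine}. For $k\ge1$, the \emph{nested fan} $N_{k,m}$ consists of a path on $m$ vertices, its spine, each vertex of which is completely joined to the spine of a private copy of $N_{k-1,m}$. We allow $m=\omega$, in which case the paths are rays. The graph $N_{\omega,\omega}$ is obtained from a ray by completely joining each vertex to a new ray, and repeating this for the new vertices indefinitely. It contains every $N_{k,\omega}$. Let $\Nn_k$ be the class of subgraphs of the finite graphs $N_{k,m}$, and let $\Nn_\omega=\bigcup_k\Nn_k$. Induction on $k$ gives $\Nn_k\subseteq\PW_k$. Since all blocks of a nested fan are fans or edges, $\Nn_\omega\subseteq\Oo$.

Let $1\le n\le\omega$. A \emph{$(0,n)$-frame} is a single vertex, its root, at level $0$. For $k\ge1$, a \emph{$(k,n)$-frame} is grown from a root at level $0$ as follows. Each vertex $v$ at a level $h<n$ receives infinitely many disjoint $(k-1,n)$-frames, its \emph{limbs}. All vertices of these limbs are joined to $v$ and put at level $h+1$. They are the \emph{children} of $v$, and \emph{descendants} are defined accordingly. Levels, limbs and children always refer to a specified frame; a limb has its own levels and limbs.

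Let $F_{k,m}$ be the finite graph obtained in the same way with $n=m$ and with $m$ limbs instead of infinitely many, throughout the recursion. Let $\Ff_k$ be the class of subgraphs of the graphs $F_{k,m}$. Induction gives $\Ff_k\subseteq\TW_k$, and shows that $\Ff_k$ contains $K_{k+1}$ and every $K_{k,m}$. These graphs are not new. They are the subgraphs of the graphs used by Grohe et al.\ \cite{GKRSS} to bound weak coloring numbers from below, that is, the graphs of rooted $2$-treedepth at most $k+1$ in the sense of \cite{HLMR}.

\section{Model theory}

We use transductions as defined in \cite{BNOS}. Given $G$, a transduction takes a fixed number $p$ of copies of $G$ and makes the clones of each vertex pairwise adjacent, which gives $\mathsf C_p(G)$. It then adds finitely many colors arbitrarily, and defines the vertices and edges of the output by first-order formulas $\nu(x)$ and $\varphi(x,y)$. We have $\Dd\sqsubseteq\Cc$ if one transduction produces every graph of $\Dd$ from some graph of $\Cc$. This relation is transitive.

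\begin{fact}[\cite{BNOS}]\label{fact:star}
If $\Cc$ has bounded star chromatic number, then $\Cc\sm r\sqsubseteq\Cc$ for each $r$.
\end{fact}

\begin{fact}[\cite{Dv}, see also \cite{BNOS}]\label{fact:dense}
A weakly sparse class that is not nowhere dense transduces the class of all graphs.
\end{fact}

\begin{thm}[{\cite[Section 3]{GGJPT}}]\label{thm:cong}
Let $\Cc$ have bounded expansion and let $\Dd$ be weakly sparse. Then $\Dd\sqsubseteq\Cc$ if and only if there is $c$ such that every graph in $\Dd$ has a model of congestion $c$ and depth $c$ in $G+K_1$ for some $G\in\Cc$.
\end{thm}

The following form of locality is known \cite{PST}. We recall the argument because we need it for infinite graphs.

\begin{lem}\label{lem:loc}
For each formula $\varphi(x,y)$ there is $r\ge1$ with the following property. For every colored graph $M$ and every finite $S\subseteq V(M)$, there is a finite partition of $V(M)\setminus S$ such that, for $a,b$ at distance more than $r$ in $M-S$, the truth of $\varphi(a,b)$ in $M$ depends only on the parts containing $a$ and $b$.
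\end{lem}
\begin{proof}
Record the neighborhood of each vertex of $S$ by a new color. Then $\varphi$ translates into a formula on $M-S$ of the same quantifier rank. By Gaifman's theorem, this formula is a Boolean combination of sentences and $t$-local formulas, where $t$ depends only on the quantifier rank. By the Feferman--Vaught theorem, on pairs at distance more than $2t+1$ a $t$-local formula is equivalent to a Boolean combination of formulas with one free variable.
\end{proof}

\part{Transductions and minors}\label{part:tools}

\section{Point-finite models}

We first prove a countable counterpart of Theorem \ref{thm:cong}, which needs no assumption on $\Cc$. The proof adapts that of \cite{GGJPT}. The path through three short connections also appears in the elimination of perturbations in \cite{BNOS}.

\begin{lem}\label{lem:limit}
Let $\Dd\sqsubseteq\Cc$ with $\Dd$ weakly sparse. Let $U$ be a countably infinite graph whose finite induced subgraphs belong to $\Dd$. Then there are an integer $d\ge1$, a finite set $X\subseteq V(U)$ and a countable graph $G$ such that
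\begin{enumerate}
\item every finite subgraph of $G$ is a subgraph of a member of $\Cc$;
\item $U-X$ has a point-finite model of depth $d$ in $G$ in which adjacent vertices have intersecting branch sets.
\end{enumerate}
\end{lem}
\begin{proof}
Let the transduction use $p$ copies and the edge formula $\varphi$. With symbols for the clone relation and the copy numbers, first-order sentences can state that a structure is a colored $p$-copy of a graph, and that this graph omits a given finite subgraph. Add constants for the vertices of $U$. The compactness and L\"owenheim--Skolem theorems give a countable graph $G$ satisfying (1), and a coloring $M$ of $\mathsf C_p(G)$ with $V(U)\subseteq V(M)$, such that $\varphi$ defines the adjacency of $U$ on $V(U)$. Let $r$ be given by Lemma \ref{lem:loc}.

\begin{claim}
For every finite $S\subseteq V(M)$ there is a finite set $X(S)\subseteq V(U)$, containing $S\cap V(U)$, such that the ends of each edge of $U-X(S)$ are at distance at most $3r$ in $M-S$.
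\end{claim}
\begin{proof}[Proof of the claim]
Otherwise $U-S$ has an infinite matching $a_1b_1,a_2b_2,\dots$ in which $a_i$ and $b_i$ are at distance more than $3r$ in $M-S$. We may assume that all $a_i$ lie in one part of the partition of Lemma \ref{lem:loc}, and likewise all $b_i$. By Ramsey's theorem we may assume that the distance from $a_i$ to $b_j$ in $M-S$ is at most $r$ for all $i<j$, or for no $i<j$. In the first case, the sequence $a_2,b_3,a_1,b_2$ shows that $a_2$ and $b_2$ are at distance at most $3r$. In the second case, $a_ib_j$ is an edge of $U$ for all $i<j$, so $\Dd$ is not weakly sparse.
\end{proof}

Enumerate $V(M)$ as $z_1,z_2,\dots$, and put $S_n=\{z_1,\dots,z_n\}$, $X_n=X(S_n)$ and $X=X_0$. For an edge $ab$ of $U-X$, let $n\ge0$ be least such that $X_{n+1}$ contains $a$ or $b$. Choose a path of length at most $3r$ from $a$ to $b$ in $M-S_n$, and assign it to an end that lies in $X_{n+1}$. Let the branch set of $a$ consist of $a$ and the paths assigned to it. This is a model of depth $3r$ in $M$, and adjacent vertices have intersecting branch sets. It is point-finite, since $z_m$ can only lie in the branch sets of vertices of $X_1\cup\dots\cup X_m$. The projection of $M$ onto $G$ is $p$-to-one and maps adjacent vertices to equal or adjacent ones. So the images of the branch sets form the required model.
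\end{proof}

We apply this with $U$ equal to $N_{k,\omega}$ or to a $(k,\omega)$-frame. In both cases $U-X$ contains a copy of $U$, so we can take $X=\emptyset$.

\section{Sprouts and grafting}\label{sec:sprout}

In this section and in Sections \ref{sec:pw} and \ref{sec:tw}, $\eta$ is a point-finite model of depth $d\ge1$ of a graph $U$ in a countable graph $G$, in which adjacent vertices have intersecting branch sets. The center of $\eta(u)$ is denoted by $\hat u$. A \emph{core} of $u$ is a finite subset of $\eta(u)$ of radius at most $d$ around $\hat u$. Every finite subset of $\eta(u)$ is contained in a core.

Let $F$ be a finite graph with a root $o$, and fix an integer $\sigma\ge d$. A \emph{sprout of $F$ at $u$} is a minor model $\mu$ of $F$ in $G$, with finite branch sets, such that $\mu(o)$ has radius at most $\sigma$ around $\hat u$. A family $\Mm$ of such sprouts \emph{escapes through} a set $Y$ if for every finite $Z\subseteq V(G)$ some $\mu\in\Mm$ satisfies
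\[
\mu(F)\cap Z\subseteq\mu(o)\cap Y.
\]

\begin{lem}\label{lem:core}
If $\Mm$ escapes through $\eta(u)$ and the sets $\mu(o)$, $\mu\in\Mm$, have bounded size, then $\Mm$ escapes through a core of $u$.
\end{lem}
\begin{proof}
Let $\mu_n\in\Mm$ be a witness for the set of the first $n$ vertices of $G$. By the sunflower lemma there is an infinite set $I$ of indices such that the sets $\mu_n(o)$, $n\in I$, pairwise intersect in the same finite set $Q$. Given a finite $Z$, all large $n\in I$ satisfy $\mu_n(F)\cap Z\subseteq\mu_n(o)\cap\eta(u)$ and $\mu_n(o)\cap Z\subseteq Q$. So any core containing $Q\cap\eta(u)$ works.
\end{proof}

The size assumption will always be harmless. Either $\mu(o)$ is a path of length at most $\sigma$, or we may prune it to $\hat u$ and one path of length at most $\sigma$ from $\hat u$ for each neighbor of $o$.

Suppose that $\Mm$ escapes through a core $Q$ of $u$. Let $\mu_0$ be a minor model of a finite graph $B$, with finite branch sets, such that $Q\subseteq\mu_0(b)$ for some vertex $b$. Given a finite set $Z$, choose a witness $\mu\in\Mm$ for $Z\cup\mu_0(B)$, and merge $\mu(o)$ into $\mu_0(b)$. We obtain a minor model of the graph formed from $B$ and $F$ by identifying $b$ with $o$. We call this \emph{grafting}. The new vertices avoid $Z$, and a branch set of radius at most $\sigma$ around $\hat u$ still has this property after the graft.

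The next lemma is essentially due to Podewski and Ziegler \cite{PZ}.

\begin{lem}\label{lem:flat}
Let $G$ be nowhere dense, let $Y\subseteq V(G)$ be infinite, and let $\ell\in\mathbb N$. There is a finite set $S$ such that every cofinite subset of $Y\setminus S$ contains two vertices at distance more than $\ell$ in $G-S$.
\end{lem}
\begin{proof}
Suppose not. By induction on $j$, we find pairwise disjoint finite sets $A_1,\dots,A_j$ and $B_y$, for infinitely many $y\in Y$, such that each $A_i$ has radius at most $\ell$, each $B_y$ has radius at most $\ell$ around $y$, and each $B_y$ has a neighbor in each $A_i$. Start with $B_y=\{y\}$.

For the step, put $S=A_1\cup\dots\cup A_j$. A breadth-first search tree of $G-S$ from a suitable vertex $a$ reaches infinitely many of the current vertices $y$ within depth $\ell$. So some vertex $z$ has infinitely many children whose subtrees contain such a $y$. Let $A_{j+1}$ be the tree path from $a$ to $z$. For one $y$ per child, add to $B_y$ the tree path from that child to $y$. The enlarged sets are finite, and each vertex lies in at most two of them. Hence infinitely many of them are pairwise disjoint and avoid $A_{j+1}$.

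Thus every $K_{j,j}$ is a depth-$\ell$ minor of $G$. So every $K_j$ is a depth-$(3\ell+1)$ minor, a contradiction.
\end{proof}

\part{Encodings}\label{part:enc}

\section{Encoding bounded pathwidth in nested fans}

As nested fans are outerplanar, the next lemma improves the planar encoding of \cite{BNOS}.

\begin{lem}\label{lem:encpw}
For $k\ge1$ we have $\PW_k\sqsubseteq\Nn_k$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:cong}, it suffices to give each $H\in\PW_k$ a model in some $N_{k,m}$ whose congestion and depth are bounded in terms of $k$. We use induction, the case $k=0$ being trivial. For $k\ge1$ we may assume that $H$ is a connected interval graph with clique number at most $k+1$, represented by closed intervals with distinct ends.

Let $L_0$ consist of the interval with the smallest left end $b_{-1}$. Let $b_i$ be the largest right end in $L_0\cup\dots\cup L_i$, and let $L_{i+1}$ be the set of intervals with left end in $(b_{i-1},b_i]$. These layers partition $V(H)$, and every edge lies within a layer or between consecutive layers. If $L_{i+1}$ is nonempty, an interval of $L_i$ covers $(b_{i-1},b_i]$. Hence each layer has clique number at most $k$, and so pathwidth at most $k-1$. The set $C_i$ of intervals of $L_i$ with a neighbor in $L_{i+1}$ has at most $k+1$ elements, since they all contain $b_{i-1}$.

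Let $z_0,z_1,\dots$ be the spine of $N_{k,m}$, with $m$ large. Take a model of $H[L_i]$ in the copy of $N_{k-1,m}$ attached to $z_i$, and let $Y_i$ consist of $z_i$ and this copy. Enlarge the branch set of each vertex of $C_i$ to $Y_i\cup Y_{i+1}$, which has radius at most $k+1$. This gives a model of $H$, and the congestion grows by at most $2(k+1)$.
\end{proof}

\section{Encoding bounded treewidth in frames}

We use the standard layering of chordal graphs; see for instance \cite{DMW}.

\begin{lem}\label{lem:enctw}
For $k\ge1$ we have $\TW_k\sqsubseteq\Ff_k$. Also, $\Oo\sqsubseteq\Nn_\omega$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:cong} it again suffices to find models of bounded congestion and depth. We may assume that the graph $H$ to be encoded is connected and chordal, with clique number at most $k+1$. In the second statement we take $H$ maximal outerplanar and $k=2$.

Let $V_0,V_1,\dots$ be the distance layers of $H$ from a vertex. Let $K$ be a component of $H[V_i]$ with $i\ge1$. The set $\pi(K)$ of its neighbors in $V_{i-1}$ is a clique: two nonadjacent members would lie on an induced cycle passing through $K$ and through the earlier layers. Contracting the earlier layers shows that $K+K_1$ is a minor of $H$. So $K$ has treewidth at most $k-1$, and $K$ is a path if $H$ is outerplanar.

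Take for each $K$ a model $\eta_K$ of congestion $c$ and depth $d$ in a graph $G_K$, these graphs being disjoint. In the first statement $G_K=F_{k-1,m}$ and the model is given by induction on $k$. In the second, $G_K=K$. For the component $V_0$ take a single vertex.

Order $V(H)$ so that each vertex has at most $k$ earlier neighbors. Let $w_K$ be the last vertex of $\pi(K)$, and let $z_K$ be the center of its branch set. Form $G$ from the graphs $G_K$ by joining each $z_K$ to all of $G_K$. Then $G\in\Ff_k$ in the first case, and $G\in\Nn_\omega$ in the second.

For a vertex $w$ of a component $K'$, let $\eta(w)$ be the union of $\eta_{K'}(w)$, of the sets $\eta_{K'}(w')$ for the later neighbors $w'$ of $w$ in $K'$, and of the sets $V(G_K)$ with $w\in\pi(K)$. For each such $K$ we have $z_K\in\eta(w)$. So $\eta$ is a model of $H$ of depth $3d+2$ and congestion $(c+1)(k+1)$.
\end{proof}

\section{Encoding nested fans and frames in weakly sparse classes}

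A shallow minor of a graph need not be definable in it, because of the edges that the model does not use. In nested fans and frames there is enough repetition to control these edges.

\begin{lem}\label{lem:ws}
Let $\Rr$ be $\Ff_k$ with $1\le k<\omega$, or $\Nn_k$ with $1\le k\le\omega$. If $\Cc$ is weakly sparse and $\Rr\subseteq\Cc\sm r$, then $\Rr\sqsubseteq\Cc$.
\end{lem}
\begin{proof}
By Fact \ref{fact:dense} we may assume that $\Cc$ is nowhere dense. The \emph{contact graph} of a minor model has the branch sets as vertices, two of them being adjacent if they are joined by an edge. Let $\Dd$ be the class of contact graphs of minor models of depth $r$ in members of $\Cc$. It is hereditary, and $K_{s,s}\notin\Dd\sm1$ for some $s$.

Any subclass of $\Dd$ with bounded chromatic number is a transduction of $\Cc$. Indeed, color the branch sets according to a proper coloring of the contact graph, and mark their centers. Two branch sets are then adjacent exactly when their centers are joined by a path of colored vertices, of length at most $2r+1$, whose color changes once.

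Let $F$ be $F_{k,m}$, or $N_{j,m}$ with $1\le j\le k$ finite. By Fact \ref{fact:star}, it suffices to find $F$ as a depth-$1$ minor of a member of $\Dd$ whose star chromatic number is bounded in terms of $s$. By \cite{GRS}, there is $L$ such that every $K_{s,s}$-free graph with a path on $L$ vertices has an induced path on $m$ vertices. Put $q=s^2+2m$ and let $M$ be large.

We define a graph $F^*\in\Rr$ and a partition of it into \emph{units}. The units form a rooted tree, and the children of each unit are grouped into \emph{families} of size $M$.
\begin{itemize}
\item If $F=F_{k,m}$, build $F^*$ in the same way with $M$ limbs instead of $m$. The units are the vertices. The roots of the limbs given to a vertex at one stage of the recursion form a family of children of that vertex.
\item If $F=N_{j,m}$, use spines on $L$ vertices, and give each spine vertex $M$ copies of the next graph, which at the last stage is a single vertex. The units are these spines and single vertices. The $M$ units joined to one vertex form a family of children of its unit.
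\end{itemize}
Then $F^*$ is a spanning subgraph of some $H\in\Dd$. For a unit $P$, let $P^\downarrow$ be the set of vertices in $P$ and in the units below it.

Working from the leaves to the root, we reduce each family to $q$ members, discarding the others with everything below them, so that:
\begin{enumerate}
\item[(a)] for $P,P'$ in one family, some isomorphism $H[P^\downarrow]\to H[P'^\downarrow]$ preserves adjacency to every vertex in the units above them;
\item[(b)] for distinct children $P,P'$ of a unit, no edge of $H$ joins $P^\downarrow$ to $P'^\downarrow$.
\end{enumerate}
When we treat a unit, the sets $P^\downarrow$ of its children already have size bounded independently of $M$. By the pigeonhole principle, each family has a subfamily of size $M'$ satisfying (a), where $M'\to\infty$ with $M$. By the K\H ov\'ari--S\'os--Tur\'an theorem, only $o(M'^2)$ pairs of the corresponding sets are joined by an edge. So a random choice of $q$ members of each subfamily satisfies (b) with positive probability.

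We now select a set $W$ of vertices, starting at the root. In the case of frames, we keep $m$ members of each family. In the case of nested fans, let $P$ be a spine that we have reached. Let $J_P$ be the graph on $P$ in which two vertices are adjacent if they are adjacent in $H$ or have a common neighbor in $P^\downarrow\setminus P$. By (a), such a common neighbor has $q$ copies, belonging to distinct children of $P$. Hence $J_P$ is $K_{s,s}$-free, as otherwise $K_{s,s}\in\Dd\sm1$. From $P$ we keep only an induced path of $J_P$ on $m$ vertices. For each edge of this path that is not an edge of $H$, we keep a common neighbor of its ends. We take these in sets $R^\downarrow$ for distinct children $R$ of $P$, and keep nothing else of these sets. Then we continue in $m$ unused members of the family of each kept vertex of $P$. In both cases, $F$ is a depth-$1$ minor of $H[W]$.

Order $W$ so that the vertices of each unit precede those of the units below it. Let $y\in W$ lie in the unit $P$. We count the earlier vertices that are adjacent to $y$, or to a later neighbor of $y$. By (b), they lie in $P$ or above $P$. Those in $P$ are within distance $2$ of $y$ on the chosen induced path, so there are at most four. Those above $P$ have a neighbor in the set formed by $y$ and its neighbors in $P^\downarrow$. By (a) this set has $q\ge s$ disjoint copies with the same neighbors above $P$, so there are fewer than $s$ such vertices. The total is at most $b=s+3$.

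Consequently, for each $y$ there are at most $b^2+b$ vertices $y'$ joined to $y$ by a path of length $1$ or $2$ in $H[W]$ whose earliest vertex is $y'$. Color $W$ greedily, giving $y$ a color different from those of all such $y'$. The coloring is proper, and no path on four vertices is $2$-colored, as one sees by considering its earliest vertex. So $H[W]$ has star chromatic number at most $b^2+b+1$.
\end{proof}

\part{Applications}\label{part:app}

\section{The classes that transduce bounded pathwidth}\label{sec:pw}

We use the setting of Section \ref{sec:sprout} with $\sigma=6d$. Say that $u$ \emph{grows} a rooted graph $F$ if the sprouts of $F$ at $u$ of depth $6d$ escape through $\eta(u)$. Let $P_m[F]$ be a path on $m$ vertices with a copy of $F$ rooted at each of them. Let $\Phi_m[F]$ be obtained from $P_m[F]$ by adding a root adjacent to these $m$ vertices.

\begin{lem}\label{lem:fan}
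Let $G$ be nowhere dense, and let $y_1y_2\dots$ be a ray in $U$ all of whose vertices grow $F$. Then $P_m[F]$ is a depth-$6d$ minor of $G$, and every vertex $u$ adjacent to all $y_t$ grows $\Phi_m[F]$.
\end{lem}
\begin{proof}
We begin with the second statement. By Lemma \ref{lem:core}, choose cores $Q_t$ of $y_t$ through which the sprouts of $F$ of depth $6d$ escape. Enlarge them so that $Q_t$ meets $Q_{t+1}$ and contains a vertex $q_t\in\eta(u)$. Let $T$ be a breadth-first search tree of $G[\eta(u)]$ rooted at $\hat u$. By point-finiteness, the set $Y$ of the centers $\hat y_t$ is infinite. Let $S$ be given by Lemma \ref{lem:flat} for $Y$ and $\ell=8dm$.

Let $Z$ be finite. Let $A$ be the vertex set of a finite subtree of $T$ containing $\hat u$ and $(S\cup Z)\cap\eta(u)$. There is $t_0$ such that $Q_t$ avoids $A\cup S\cup Z$ for all $t\ge t_0$. For these $t$, let $R_t$ be the union of $Q_t$ and the part outside $A$ of the path of $T$ from $q_t$ to $\hat u$. Then $R_t$ has radius at most $2d$ around $\hat y_t$, avoids $A\cup S\cup Z$, and has a neighbor in $A$.

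The intersection graph of the sets $R_t$ is connected, and intersecting sets have centers at distance at most $4d$ in $G-S$. By the choice of $S$, this graph has two vertices at distance more than $2m$. So it has an induced path $R_{t_1},\dots,R_{t_{2m-1}}$. For odd $i<2m-1$, extend $R_{t_i}$ by the interior of a shortest path from $R_{t_i}$ to $R_{t_{i+2}}$ in $G[R_{t_{i+1}}]$. This path has length at most $4d$.

The $m$ sets with odd index are now pairwise disjoint and have radius at most $6d$ around their centers. Consecutive ones are joined by an edge, and all have a neighbor in $A$. Graft $F$ onto each of them, avoiding $Z$. With $A$ as the branch set of the root, we obtain a sprout of $\Phi_m[F]$ of depth $6d$ that meets $Z$ only in $A\subseteq\eta(u)$.

The first statement follows from the same argument with $A=Z=\emptyset$ and $R_t=Q_t$.
\end{proof}

\begin{thm}\label{thm:pw}
Let $\Cc$ be a class of graphs and $k\ge1$.
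\begin{enumerate}
\item If $\PW_k\sqsubseteq\Cc$, then $\Nn_k\subseteq\Cc\sm r$ for some $r$.
\item If $\Oo\sqsubseteq\Cc$, then $\Nn_\omega\subseteq\Cc\sm r$ for some $r$.
\end{enumerate}
If $\Cc$ is weakly sparse, both converses hold.
\end{thm}
\begin{proof}
The converses follow from Lemmas \ref{lem:encpw}, \ref{lem:enctw} and \ref{lem:ws}.

For (1), apply Lemma \ref{lem:limit} to $U=N_{k,\omega}$. Every finite depth-$r$ minor of $G$ belongs to $\Cc\sm r$, so we are done unless $G$ is nowhere dense. Fix $m$. Let $B_j$ be the graph formed by a root completely joined to the spine of $N_{j,m}$. We show that every vertex $u$ completely joined to the spine of a copy of $N_{j,\omega}$ in $U$ grows $B_j$.

For $j=0$, the set $\eta(u)$ meets infinitely many branch sets, so it is infinite. Hence a breadth-first search tree of $G[\eta(u)]$ from $\hat u$ has a vertex $z$ with infinitely many children. The path from $\hat u$ to $z$, together with $m$ children outside a given finite set, is the required sprout of the star $B_0$. The induction step is Lemma \ref{lem:fan}, since $B_j=\Phi_m[B_{j-1}]$.

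Finally $N_{k,m}=P_m[B_{k-1}]$ is a depth-$6d$ minor of $G$, again by Lemma \ref{lem:fan}. So $\Nn_k\subseteq\Cc\sm6d$. For (2), take $U=N_{\omega,\omega}$. The same argument applies to all $k$ with a single value of $d$.
\end{proof}

\section{The classes that transduce bounded treewidth}\label{sec:tw}

Let $U$ be a $(k,\omega)$-frame, and let $\eta$ be as in Section \ref{sec:sprout}. All frames below are subgraphs of $U$. The difficulty is that a path in $\eta(v)$ towards one vertex of a limb of $v$ may cross the branch sets of other vertices of that limb. This cannot happen if we only aim at the branch sets nearest to $\hat v$. We therefore pass to a part of $U$ in which such nearest branch sets occur within a bounded number of steps everywhere, much as in Brown's lemma \cite{Br}.

Let $X$ be an $(i,n)$-frame and $1\le n'\le n$. If $i=0$, the only \emph{$n'$-subframe} of $X$ is $X$. If $i\ge1$, an $n'$-subframe of $X$ is an $(i,n')$-frame, rooted at any vertex of $X$, in which the limbs of each vertex $v$ are $n'$-subframes of distinct limbs of $v$ in $X$. A subframe of a subframe is a subframe. For finite $n'$, every vertex of level at most $n-n'$ is the root of an $n'$-subframe. Point-finiteness gives the following.
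\begin{itemize}
\item[$(*)$] Let $Z\subseteq V(G)$ be finite. For all but finitely many limbs $B$ of a given vertex, the branch sets of the vertices of $B$ and of their descendants avoid $Z$.
\end{itemize}

For adjacent $v$ and $y$, let $\delta(v,y)\in\{0,\dots,d\}$ be the distance in $G[\eta(v)]$ from $\hat v$ to $\eta(v)\cap\eta(y)$. For a set $B$ of neighbors of $v$, put $\delta(v,B)=\min_{y\in B}\delta(v,y)$. The \emph{value} of an $(i,n)$-frame $X$ is $0$ if $i=0$, and otherwise
\[
\val(X)=\min\{\delta(v,B)+\val(B)\colon B\text{ is a limb of a vertex }v\text{ of }X\}.
\]
It is an integer between $0$ and $id$, and it does not decrease when we pass to a subframe. Call $X$ \emph{$g$-tight} if all its $g$-subframes have value $\val(X)$.

\begin{lem}\label{lem:tight}
There is $g\ge1$ such that $U$ has a $g$-tight $n$-subframe for every finite $n\ge g$.
\end{lem}
\begin{proof}
Let $a_n$ be the largest value of an $n$-subframe of $U$. This sequence of nonnegative integers is nonincreasing, so it is constant from some index $g$ on. For $n\ge g$, an $n$-subframe of value $a_n$ is $g$-tight.
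\end{proof}

Fix this $g$ and put $\sigma=(2g+1)d$. Call a limb $B$ of $v$ \emph{good} if $B$ is $g$-tight and each of its $g$-subframes contains a vertex $y$ with $\delta(v,y)=\delta(v,B)$.

\begin{lem}\label{lem:good}
Let $X$ be a $g$-tight $(i,n)$-frame with $i\ge1$, and let $x$ have level at most $n-g$. Then $x$, or a descendant fewer than $g$ levels below $x$, has infinitely many good limbs.
\end{lem}
\begin{proof}
A limb $B$ of $v$ that is not good has a $g$-subframe $B'$ with
\[
\delta(v,B')+\val(B')>\delta(v,B)+\val(B)\ge\val(X).
\]
If the conclusion failed, we could use such subframes as the limbs of a $g$-subframe of $X$ rooted at $x$. Its value would exceed $\val(X)$.
\end{proof}

In the next lemma the branch sets are required to contain prescribed sets, a device similar to the rich models of \cite{HLMR}.

\begin{lem}\label{lem:anchor}
Let $m\ge1$ and $n=g+m(g+1)$. Let $X$ be a $g$-tight $(i,n)$-frame, with a core $Q(y)$ given for each $y\in X$. Call a finite set \emph{anchored at $y$} if $y$ has level at most $n-g$ in $X$, and the set contains $Q(y)$ and has radius at most $\sigma$ around $\hat y$. Then $F_{i,m}$ has a minor model in $G[\eta(X)]$ all of whose branch sets are anchored.
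\end{lem}
\begin{proof}
We use induction on $i$. For $i=0$, take the given core. Let $i\ge1$, and let $T_h$ be the rooted subgraph of $F_{i,m}$ induced by the levels up to $h$. For $x\in X$ and a rooted graph $F$, let $\Mm(x,F)$ be the family of sprouts of $F$ at $x$ that lie in $G[\eta(X)]$ and whose non-root branch sets are anchored.

\begin{claim}
For $0\le h\le m$ and each $x$ of level at most $n-g-h(g+1)$, the family $\Mm(x,T_h)$ escapes through $\eta(x)$.
\end{claim}
\begin{proof}[Proof of the claim]
For $h=0$, take the branch set $\{\hat x\}$. Assume the claim for $h<m$, and let $x$ have level at most $n-g-(h+1)(g+1)$. Let $T'$ consist of a root completely joined to $F_{i-1,m}$, with a copy of $T_h$ rooted at each vertex of $F_{i-1,m}$. Then $T_{h+1}$ consists of $m$ copies of $T'$ sharing their root. It suffices to show that $\Mm(x,T')$ escapes through $\eta(x)$. Indeed, it then escapes through a core by Lemma \ref{lem:core}, and we can graft $T'$ onto this core $m$ times.

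Let $Z$ be finite. By $(*)$, choose a child $x'$ of $x$ such that the branch sets of $x'$ and of its descendants avoid $Z$. Let $v$ be given by Lemma \ref{lem:good} for $x'$. The path of $X$ descending from $x$ to $v$ has at most $g$ edges. So the union of its branch sets contains a path $P$ from $\hat x$ to $\hat v$ of length at most $2gd$, which meets $Z$ only in $\eta(x)$.

By $(*)$, choose a good limb $B$ of $v$ with $\eta(B)\cap V(P)=\emptyset$. Both $\eta(v)$ and $\eta(B)$ avoid $Z$. The vertices of $B$ have level at most $n-g-h(g+1)$ in $X$, so the claim for $h$ applies to them. Put $j=\delta(v,B)$, and note that $j\ge1$ because $\hat v\in V(P)$. Let $\Lambda$ be the set of vertices at distance exactly $j$ from $\hat v$ in $G[\eta(v)]$. By the definition of $j$,
\begin{equation}\label{eq:layer}
\text{no vertex at distance less than $j$ from $\hat v$ in $G[\eta(v)]$ belongs to $\eta(B)$.}
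\end{equation}

Let $y$ have level at most $n-g$ in the frame $B$. Consider the paths of length at most $\sigma$ from $\hat y$ to $\Lambda$ in $G[\eta(B)]$, viewed as sprouts of a single vertex at $y$. They escape through $\eta(y)$. Indeed, given a finite $Z'$, by $(*)$ there is a $g$-subframe of $B$ rooted at $y$ in which all branch sets, except possibly $\eta(y)$, avoid $Z'$. As $B$ is good, this subframe contains a vertex $y'$ with $\delta(v,y')=j$. The branch sets along the path descending from $y$ to $y'$ contain a path from $\hat y$ to $\Lambda$ of length at most $2gd+d=\sigma$.

By Lemma \ref{lem:core}, each $y\in B$ has a core $Q'(y)\supseteq Q(y)$ through which $\Mm(y,T_h)$ escapes, and through which these paths escape if $y$ has level at most $n-g$ in $B$. Since $B$ is $g$-tight, induction on $i$ gives a minor model of $F_{i-1,m}$ in $G[\eta(B)]$ whose branch sets are anchored with respect to $B$ and $Q'$. Graft onto each branch set a path to $\Lambda$. The model still lies in $\eta(B)$, and each branch set now contains a vertex of $\Lambda$.

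For each of these vertices, take a shortest path to it from $\hat v$ in $G[\eta(v)]$ and omit its last vertex. Let $A$ be the union of these paths and $P$. By \eqref{eq:layer} and the choice of $B$, the set $A$ is disjoint from $\eta(B)$. It has a neighbor in each branch set, has radius at most $\sigma$ around $\hat x$, and meets $Z$ only in $\eta(x)$. Take $A$ as the branch set of the root. Onto each other branch set, anchored at $y$ say, graft a member of $\Mm(y,T_h)$, avoiding $Z$. All non-root branch sets are anchored with respect to $X$ and $Q$. So we have a member of $\Mm(x,T')$ that meets $Z$ only in $A\cap\eta(x)$.
\end{proof}

Apply the claim with $h=m$ to the root $x$ of $X$. By Lemma \ref{lem:core}, $\Mm(x,T_m)$ escapes through a core containing $Q(x)$. Grafting $T_m=F_{i,m}$ onto this core gives the required model.
\end{proof}

\begin{thm}\label{thm:tw}
Let $\Cc$ be a class of graphs and $k\ge1$. If $\TW_k\sqsubseteq\Cc$, then $\Ff_k\subseteq\Cc\sm r$ for some $r$. If $\Cc$ is weakly sparse, the converse holds.
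\end{thm}
\begin{proof}
Apply Lemma \ref{lem:limit} to a $(k,\omega)$-frame. By Lemmas \ref{lem:tight} and \ref{lem:anchor}, every $F_{k,m}$ is a depth-$\sigma$ minor of $G$, and $\sigma$ does not depend on $m$. Hence $\Ff_k\subseteq\Cc\sm\sigma$. The converse follows from Lemmas \ref{lem:enctw} and \ref{lem:ws}.
\end{proof}

For a minor-closed class $\Cc$, the theorem reads $\TW_k\sqsubseteq\Cc\iff\Ff_k\subseteq\Cc$. Combining \cite{GGJPT} with the bounds of Hodor, La, Micek and Rambaud \cite{HLMR} gives the weaker conclusion $\Ff_{k-1}\subseteq\Cc$, and gives $\Ff_k\subseteq\Cc$ when $\Cc$ has bounded treewidth. The cases left open in \cite{GGJPT} lie exactly in this gap.

\section{The classes that transduce a surface}

A uniform toroidal grid can be folded into the plane with bounded congestion. To prevent folding, we replace the vertices of a graph by grids of very different sizes and its edges by binary forests. We then route the original graph through the result at random. Random routings in which independent edges do not meet are an established way of finding minors \cite{KL,KS}. What makes this work here, against every model of bounded congestion and depth, is the use of a different scale at each vertex.

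\begin{lem}\label{lem:thick}
Let $F\in\Gg_\Sigma$ and $c\ge1$. There is a subcubic graph $H\in\Gg_\Sigma$ such that, whenever $H$ has a model of congestion $c$ and depth $c$ in $G+K_1$, the graph $F$ is a minor of $G$.
\end{lem}
\begin{proof}
It suffices to find, for every $c$, such a graph $H$ of maximum degree at most $6$. Indeed, splitting each vertex into a path on at most six vertices gives a subcubic graph in $\Gg_\Sigma$, and a model of that graph of congestion and depth $c$ yields a model of $H$ of congestion $c$ and depth $6(2c+1)$. Similarly, replacing $F$ by a graph that has it as a minor, we may assume that $F$ is subcubic and has no isolated vertex.

Embed $F$ in $\Sigma$ and subdivide every edge twice. Let $F'$ be the resulting graph, with vertices $1,\dots,n$ and $q$ edges. Put $\Delta=c(6c+1)$. Let $M>(9q^2\Delta)^2$ be a power of two, and put $s_i=M^i$.

Draw an $s_i\times s_i$ grid $\Gamma_i$ in a small disc around each vertex $i$. Assign distinct sides of $\Gamma_i$ to the edges at $i$, respecting their cyclic order, and using adjacent sides if $i$ has degree $2$. For an edge $e=ij$ with $i<j$, draw in a band along $e$ a forest $\Psi_e$ of $s_i$ complete binary trees of height $\log_2(s_j/s_i)$. Its roots are the vertices of the side of $\Gamma_i$ assigned to $e$. Its leaves are the vertices of the side of $\Gamma_j$ assigned to $e$, in the order dictated by the band. The resulting graph $H$ embeds in $\Sigma$ and has maximum degree at most $6$.

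Let $\eta$ be a model of $H$ in $G+K_1$ of congestion and depth $c$. Keeping only a center and one short path per incident edge, we may assume that each branch set has at most $6c+1$ vertices. Let $A$ be the matrix indexed by $V(H)$ with $A_{xy}=1$ if $\eta(x)\cap\eta(y)\ne\emptyset$, and $A_{xy}=0$ otherwise. It is symmetric with row sums at most $\Delta$, so its operator norm is at most $\Delta$.

Independently for each edge $e=ij$ of $F'$, with $i<j$, choose a uniformly random leaf of $\Psi_e$. Let $P_e$ consist of the path from this leaf to its root, and of the two lines of $\Gamma_j$ and $\Gamma_i$ that start at the leaf and at the root and are perpendicular to the sides assigned to $e$. The set $P_e$ is connected. At a vertex $i$ of degree $2$ or $3$, the chosen lines of $\Gamma_i$ include a row and a column, so their union is connected.

Let $p_e$ be the vector with $p_e(x)=\Pr[x\in P_e]$. Its entries are at most $1/M$, and
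\[
p_e=\alpha_i+\alpha_j+\beta_e .
\]
Here $\alpha_i$ equals $1/s_i$ on $\Gamma_i$ and $0$ elsewhere. The vector $\beta_e$ is supported on the vertices of $\Psi_e$ other than roots and leaves, and equals $1/(2^hs_i)$ on the $2^hs_i$ vertices at distance $h$ from the roots. Thus, in the Euclidean norm,
\[
\|\alpha_i\|=1,\qquad\|\beta_e\|^2\le\sum_{h\ge1}\frac1{2^hs_i}\le\frac1M,\qquad\|p_e\|\le3 .
\]
For any two vertices $i<i'$ of $F'$, at most $\Delta s_i^2$ pairs in $\Gamma_i\times\Gamma_{i'}$ have a nonzero entry in $A$. Hence
\[
\alpha_i^{\mathsf T}A\,\alpha_{i'}\le\frac{\Delta s_i^2}{s_is_{i'}}\le\frac\Delta M .
\]
Let $e$ and $f$ be edges of $F'$ with no common end. By independence,
\begin{align*}
\Pr[\eta(P_e)\cap\eta(P_f)\ne\emptyset]&\le p_e^{\mathsf T}Ap_f\\
&=(p_e-\beta_e)^{\mathsf T}A(p_f-\beta_f)+\beta_e^{\mathsf T}Ap_f+(p_e-\beta_e)^{\mathsf T}A\beta_f\\
&\le\frac{4\Delta}M+\frac{3\Delta}{\sqrt M}+\frac{2\Delta}{\sqrt M}\le\frac{9\Delta}{\sqrt M}.
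\end{align*}
Also, $\eta(P_e)$ contains the added universal vertex with probability at most $c/M$. The sum of all these probabilities is at most $9q^2\Delta/\sqrt M<1$. So for some choice the sets $W_e=\eta(P_e)$ are connected subsets of $V(G)$, and $W_e\cap W_f=\emptyset$ whenever $e$ and $f$ have no common end.

For $v\in V(F)$, let $B_v$ be the union of the sets $W_e$ over the edges $e$ of $F'$ at $v$. These sets are connected. They are pairwise disjoint, because every edge was subdivided twice. Let $vw$ be an edge of $F$, subdivided as $v,a,b,w$. Then $W_{ab}$ meets $B_v$ and $B_w$. It is disjoint from every other $B_u$, and from the sets of all other middle edges. A path from $B_v$ to $B_w$ in each such set $W_{ab}$ completes a minor model of $F$ in $G$.
\end{proof}

\begin{thm}\label{thm:surf}
Let $\Sigma$ be a surface. If a class $\Cc$ transduces the subcubic graphs in $\Gg_\Sigma$, then every graph in $\Gg_\Sigma$ is a minor of a member of $\Cc$. In particular, if $\Cc$ is minor-closed, then $\Gg_\Sigma\sqsubseteq\Cc$ if and only if $\Gg_\Sigma\subseteq\Cc$.
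\end{thm}
\begin{proof}
Suppose that some $F\in\Gg_\Sigma$ is a minor of no member of $\Cc$. Then $\Cc$ has bounded expansion. Let $c$ be given by Theorem \ref{thm:cong} for the subcubic graphs in $\Gg_\Sigma$. The graph $H$ of Lemma \ref{lem:thick} then has a model of congestion and depth $c$ in $G+K_1$ for some $G\in\Cc$. So $F$ is a minor of $G$, a contradiction.
\end{proof}

\begin{cor}
Let $\Sigma$ and $\Gamma$ be surfaces with $\Gg_\Sigma\not\subseteq\Gg_\Gamma$. Then $\Gg_\Sigma\not\sqsubseteq\Gg_\Gamma$. Moreover, for every $c$ some subcubic graph in $\Gg_\Sigma$ has no model of congestion and depth $c$ in a graph of $\Gg_\Gamma$, and no drawing in $\Gamma$ with at most $c$ crossings per edge. In particular, there is no $k$ such that all subcubic toroidal graphs are $k$-planar.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:surf}, and Lemma \ref{lem:thick} with $F\in\Gg_\Sigma\setminus\Gg_\Gamma$. Given a drawing with at most $c$ crossings per edge, turn each crossing into a vertex, and put the crossings of each edge into the branch set of one of its ends. This gives a model of congestion $2$ and depth $c$ in a graph of $\Gg_\Gamma$.
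\end{proof}

This proves Conjectures 6 and 7 of \cite{Pil}. It also shows that the genus hierarchy is strict at every step, which answers the question of \cite{HJ2}.

\section{Consequences and open problems}

\begin{cor}
The entries of Table \ref{tab} are correct. In particular, $\TW_3$ is not a transduction of the graphs embeddable in any fixed surface, and $\Kk_{t+1}\not\sqsubseteq\Kk_t$ for all $t\ge2$.
\end{cor}
\begin{proof}
All classes in the table are minor-closed. In the first row, $\PW_k\sqsubseteq\Cc$ is therefore equivalent to $\Nn_k\subseteq\Cc$. The class $\Nn_k$ is outerplanar and has pathwidth at most $k$. It contains the complete ternary tree of height $k$, which has pathwidth $k$, and it contains a triangle exactly when $k\ge2$.

In the second row, the condition is $\Ff_k\subseteq\Cc$. The class $\Ff_k$ contains all trees, $K_{k+1}$, and all graphs $K_{k,m}$, and no surface embeds all graphs $K_{3,m}$. The positive entries of this row are inclusions.

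The third row is Theorem \ref{thm:surf}. The fourth follows from the second and third, since $\TW_{s-2}\subseteq\Kk_s$, and $\Kk_s$ contains the planar graphs for $s\ge5$. The inclusion $\TW_{t-1}\subseteq\Kk_{t+1}$ and the fact that $K_t\in\Ff_{t-1}$ give the last statement for all $t\ge2$.
\end{proof}

Since $\Nn_\omega$ is the union of the classes $\Nn_k$, Theorem \ref{thm:pw} also identifies the limit of the pathwidth hierarchy among minor-closed classes.

\begin{cor}
A minor-closed class transduces every class of bounded pathwidth if and only if it transduces the outerplanar graphs.
\end{cor}

Our results stop short in two directions. For surfaces, we have an equivalence only when the source class is minor-closed, because the minors found in Lemma \ref{lem:thick} are not shallow.

\begin{prob}
Suppose that a weakly sparse class $\Cc$ transduces all planar graphs. Is there $r$ such that $\Cc\sm r$ contains all planar graphs?
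\end{prob}

Also, we do not describe the quasi-order on all minor-closed classes. For the target $\Kk_s$, Theorems \ref{thm:tw} and \ref{thm:surf} decide the cases in Table \ref{tab}, but in general they give only necessary conditions.

\begin{prob}
For $s\ge5$, which minor-closed classes transduce $\Kk_s$?
\end{prob}

\end{document}
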